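# Exact universality of adic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershik and Zatitskiy proved that every aperiodic Borel automorphism embeds in the adic shift of the uniadic graph, after a set that is null for all invariant measures is discarded. The uniadic graph belongs to the family of graphs of trees with prescribed branching. For every graph in this family we give a necessary and sufficient condition for a Borel automorphism to embed with no point discarded, and we classify the adic shifts up to Borel isomorphism. We also show that the uniadic graph is universal for the hyperfinite actions of all countable groups. Off a null set, it is therefore universal for the actions of all amenable groups.

## 1. Introduction

A *system* $(X,T)$ is a Borel automorphism of a standard Borel space. A *map* of systems is an **everywhere defined** equivariant Borel map, and an *embedding* is an injective map. A *measure* is an invariant Borel probability measure. A Borel set is *null* if every measure vanishes on it. We write $X_{\rm ap}$ for the set of non-periodic points.

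### Previous results

The uniadic graph $UA$ has one vertex at level $0$. Its level $n+1$ consists of the copies and the ordered pairs of the vertices of level $n$.

Vershik and Zatitskiy [VZ2, Theorem 4] proved that the adic shift of $UA$ realizes every aperiodic ergodic automorphism. The strongest known form of this theorem, announced in [VZ2] and proved in [VZ3], says that every aperiodic system embeds in this shift *off a null set*. The paper [VZ3] also constructs, off a null set, filtrations with prescribed coprime branching numbers. These are made to separate points by adding an unrestricted number of colours.

The paper [VZ1] treats the graph of ordered pairs for the groups $\mathbb Z$ and $\bigoplus\mathbb Z/2$. It asks whether universal adic realizations exist for non-abelian amenable groups.

There are also the following related results.

- Bezuglyi, Dooley and Kwiatkowski [BDK] give adic models with no exceptional set. Their graph depends on the automorphism and may have infinite levels.
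- Hochman [H2] proved embedding theorems with no exceptional set for mixing Markov shifts and related systems. See [CU] for $\mathbb Z^d$-subshifts.
- Burguet [Bu] and Chandgotia–Meyerovitch [CM] proved embedding theorems for all systems with weak specification, again off a null set.

### Tree graphs

Let $\mathbf P=(P_n)_{n\ge1}$ be a sequence of nonzero polynomials $P_n(z)=\sum_{k\ge1}a_{n,k}z^k$ with nonnegative integer coefficients. Assume that infinitely many of them have degree at least $2$. The graph $\Gamma(\mathbf P)$ has levels
$$V_0=\{\bullet\},\qquad V_n=\bigsqcup_{k\geq 1}\{1,\dots,a_{n,k}\}\times V_{n-1}^k .$$
The vertex $(c;v_1,\dots,v_k)$ receives edges from $v_1,\dots,v_k$, in this order. We call $c$ its *colour* and $(k,c)$ its *type*.

The uniadic graph is the case $P_n=z+z^2$. The graph of ordered pairs is the case $P_1=2z$ and $P_n=z^2$ for $n\geq2$.

Let $Y_{\mathbf P}$ be the set of infinite paths whose tail class is ordered like $\mathbb Z$ by the adic order. These are exactly the paths on which all powers of the adic shift are defined. The adic shift is an aperiodic homeomorphism of the Polish space $Y_{\mathbf P}$.

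The *height* $|v|$ of a vertex is the number of paths from the root to $v$. Put
$$F_n(z)=P_n\circ\dots\circ P_1(z)=\sum_{v\in V_n}z^{|v|}.$$
We attach three invariants to $\mathbf P$.

- **Entropy.** Define $h_n\ge0$ by $F_n(e^{-h_n})=1$. Since $P_n(1)\geq 1$, these numbers increase to a limit $h=h(\mathbf P)\le\infty$.
- **Odometer.** Let $d_n=\gcd\{|v|:v\in V_n\}$. Then $d_n\mid d_{n+1}$. Let $O=O(\mathbf P)=\varprojlim\mathbb Z/d_n$, with the transformation $+1$. It may be finite.
- **Recurrence.** If $h<\infty$, put $z_n=F_n(e^{-h})\le1$ and $m_n=e^{-h}F_n'(e^{-h})/z_n$. Call $\mathbf P$ *recurrent* if $h<\infty$ and $(1-\log z_n)/m_n\to0$.

If $h=0$, then each $P_n$ is a power of $z$, and $Y_{\mathbf P}$ is an odometer with one orbit removed. **We assume $h>0$ throughout.** Write $\mathrm{Ber}(h)$ for the Bernoulli shift of entropy $h$.

### New results

**Theorem A.**

1. *A system $X$ embeds in $Y_{\mathbf P}$ if and only if it is aperiodic, has a map to $O$, and satisfies one of the following conditions:*
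   - *(a) $h=\infty$;*
   - *(b) every ergodic measure on $X$ has entropy less than $h$;*
   - *(c) $\mathbf P$ is recurrent, one ergodic measure on $X$ is isomorphic to $O\times \mathrm{Ber}(h)$, and all the others have entropy less than $h$.*
2. *The systems $Y_{\mathbf P}$ and $Y_{\mathbf Q}$ are Borel isomorphic if and only if $h(\mathbf P)=h(\mathbf Q)$, $O(\mathbf P)\cong O(\mathbf Q)$, and either both sequences are recurrent or neither is.*

Call $\Gamma(\mathbf P)$ *exactly universal* if every aperiodic system embeds in $Y_{\mathbf P}$.

**Corollary B.**

1. *The graph $\Gamma(\mathbf P)$ is exactly universal if and only if $h=\infty$ and all $d_n=1$. In that case $Y_{\mathbf P}\cong([0,1]^{\mathbb Z})_{\rm ap}$. In particular, $UA$ is exactly universal.*
2. *Let each $P_n$ be $z+z^2$ or $z^2$, the latter infinitely often, so that $\Gamma(\mathbf P)$ is a subgraph of $UA$. Let $c_k$ be the number of terms $z+z^2$ preceded by exactly $k$ terms $z^2$. The graph is exactly universal if and only if*
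$$c_0\ge1\quad\text{and}\quad\sup_k2^{-k}\log(1+c_k)=\infty.$$
3. *Let $A$ be a finite set of at least two positive integers, and let $T$ be an aperiodic ergodic automorphism. If $1\in A$, then $T$ has a combinatorially definite basic filtration, in the sense of [VZ2] and without colours, whose branching numbers all lie in $A$.*

   *If $1\notin A$, define $h$ by $\sum_{a\in A}e^{-h(a-1)}=1$, and put $d=\lim_n\gcd\big((\min A)^n,\gcd(A-A)\big)$. Then such a filtration exists if and only if either $T\cong\mathbb Z/d\times\mathrm{Ber}(h)$, or $h(T)<h$ and $e^{2\pi i/d}$ is an eigenvalue of $T$.*
4. *The adic shift on the graph of 2–3 trees, given by $P_n=z^2+z^3$, is Borel isomorphic to the aperiodic part of the golden mean shift.*

We now pass to other groups. Let $\mathbb F$ be the free group on $s_1,s_2,\dots$. An action of a countable group $G$ is regarded as an $\mathbb F$-action through a surjection $\mathbb F\to G$.

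A *chart* on a finite set is a sequence $(\sigma_i)_{i\geq 1}$ of partial injections of that set, all but finitely many of them empty. An *adic $\mathbb F$-structure* on a graded graph assigns to each vertex $v$ a chart $\sigma^v$ on the set of paths from the root to $v$. We require that appending an edge $u\to v$ carry $\sigma^u_i$ to a restriction of $\sigma^v_i$. The successor map of an adic order is the basic example.

The charts define partial transformations $s_i$ of the path space. Each of them reads and changes only a finite initial segment of a path. Let $\Omega$ be the union of the infinite tail classes on which all $s_i$ are bijective and generate a transitive group. This is a Borel set on which $\mathbb F$ acts by homeomorphisms, and the orbits are tail classes.

**Theorem C.** *There is a single adic $\mathbb F$-structure on $UA$ with the following properties. Let any countable group $G$ act in a Borel way on a standard Borel space $X$, with all orbits infinite.*

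1. *The action embeds in $\Omega$ if and only if its orbit relation is hyperfinite.*
2. *If $G$ is amenable, the action embeds in $\Omega$ off an invariant null set. In particular, every $G$-invariant measure is realized as a central measure on $UA$.*

Part 2 gives universal adic realizations for all amenable groups, as asked in [VZ1]. By part 1, no null set is needed for abelian [GJ] or polycyclic [CJMST] groups. Removing it for all amenable groups is equivalent to Weiss's hyperfiniteness problem (see [GMRS]), which we do not solve.

Finally, Section 8 shows that the null set cannot be removed from the specification theorems of [Bu, CM]. So exact embedding results do not follow from specification alone.

## 2. Preliminaries

We use three results of Hochman [H2, Theorem 1.1 with the remark following it, and Corollaries 1.2 and 1.3]. Here SFT means shift of finite type.

- **(H1)** A system with no measures embeds in every nontrivial mixing SFT.
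- **(H2)** An aperiodic system all of whose measures have entropy less than $\log k$, where $k\geq2$, embeds in $\{1,\dots,k\}^{\mathbb Z}$.
- **(H3)** For $0<h<\infty$, there is up to Borel isomorphism only one aperiodic homeomorphism of a Polish space with the following properties. All measures have entropy at most $h$. Equality holds for exactly one measure, which is Bernoulli. The aperiodic parts of mixing SFTs with entropy arbitrarily close to $h$ embed in it.

We also use the Farrell–Varadarajan theorem [KM]. If a Borel action of a countable group has a measure, there is an invariant Borel map $x\mapsto\mu_x$ to the ergodic measures such that $\nu\{x:\mu_x=\nu\}=1$ for every ergodic $\nu$. Moreover, $\mu=\int\mu_x\,d\mu$ for every measure $\mu$.

From Ornstein theory [O] we use three facts. Mixing finite Markov chains are Bernoulli. Inverse limits of Bernoulli systems are Bernoulli. Entropy classifies Bernoulli systems.

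**Sections.** A *section* of an aperiodic system is a Borel set $B$ that cuts every orbit into intervals of uniformly bounded length. Each interval starts at a point of $B$ and ends just before the next one. We call these intervals *$B$-blocks*, and write $T_B$ for the first return map.

For every $L$ there is a section whose blocks all have length at least $L$. Indeed, take a maximal Borel $L$-separated set [KM].

**Hierarchies.** A *$\mathbf P$-hierarchy* is a sequence of sections $X=B_0\supset B_1\supset\cdots$ with a Borel colouring of their blocks. A $B_n$-block made of $k$ blocks of $B_{n-1}$ must receive a colour in $\{1,\dots,a_{n,k}\}$.

Recursively, every $B_n$-block then has a *label* in $V_n$. Its points correspond, in order, to the paths from the root to that label. So each point $x$ determines an infinite path $f(x)$.

On an orbit that misses $\bigcap_n B_n$, any two points eventually share a block. On the union of these orbits, $f$ is therefore a map to $Y_{\mathbf P}$. The path $f(x)$ determines all blocks and labels along the orbit of $x$, together with their positions relative to $x$.

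In the same way, $Y_{\mathbf P}$ is identified with the space of nested labelled tilings of $\mathbb Z$ in which any two integers eventually share a tile.

## 3. Two block lengths with an odometer on top

The next lemma combines, with no exceptional set, Alpern's towers with two heights [A] and Katok's theorem on induced maps with an odometer factor [K]. Its proof needs no Borel–Cantelli argument, because each site is modified at most once.

**Lemma 1.** *Let $1\le p<q$, $d=\gcd(p,q)$ and $g=q-p$. Let $1=R_0\mid R_1\mid\cdots$ be integers coprime to $g/d$. Every aperiodic system with a map to $\mathbb Z/d$ has a section $B$, with block lengths in $\{p,q\}$, such that $(B,T_B)$ has a map to $\varprojlim\mathbb Z/R_k$.*

*Proof.* Passing to $T^d$ on the fibre over $0\in\mathbb Z/d$, we may assume $d=1$. Every integer that is at least $pq$ is then a sum of $p$'s and $q$'s.

Take a section $D_0$ with blocks of length at least $2pq$. Cover the first $pq$ points of each block by $p$ tiles of length $q$. Cover the rest by tiles of lengths $p$ and $q$, in a way depending only on the length of the block.

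Call the initial segment of length $pq$ a *switch*. To *flip* it is to retile it by $q$ tiles of length $p$. This increases the number of tiles by $g$.

We construct sections $D_0\supset D_1\supset\cdots$, flipping some switches at each stage. After stage $k$, the following will hold.

- (i) For $j\le k$, the number of tiles in every $D_j$-block is divisible by $R_j$.
- (ii) Every $D_k$-block $I$ has a distinguished set $\Sigma(I)$ of $R_k$ unflipped switches. For $j\le k$, every $D_j$-block inside $I$ contains either none or exactly $R_j$ of them.

At stage $0$, let $\Sigma(I)$ consist of the one switch in $I$.

Suppose stage $k$ is complete, and put $r=R_{k+1}/R_k$. Choose a section $D_{k+1}\subset D_k$ such that each of its blocks $I$ consists of at least $2r$ consecutive $D_k$-blocks $I_1,I_2,\dots$.

By (i), $I$ contains $aR_k$ tiles for some integer $a$. Since $\gcd(g,r)=1$, there is a unique $b\in\{0,\dots,r-1\}$ with $r\mid a+bg$. Flip all switches in $\Sigma(I_1)\cup\dots\cup\Sigma(I_b)$, and put
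$$\Sigma(I)=\Sigma(I_{r+1})\cup\dots\cup\Sigma(I_{2r}).$$
Now $I$ contains $(a+bg)R_k$ tiles, a multiple of $R_{k+1}$. For $j\le k$, the number of tiles in a $D_j$-block has changed by $0$ or $gR_j$. So (i) and (ii) hold at stage $k+1$. All these choices are Borel.

Each switch is flipped at most once, so the tiling stabilizes on every finite interval. The limiting tiling satisfies (i) for all $j$. Let $B$ be the set of first points of its tiles.

For $x\in B$, let $\theta_k(x)\in\mathbb Z/R_k$ be the number of tiles preceding $x$ in its $D_k$-block. By (i),
$$\theta_k(T_Bx)=\theta_k(x)+1,\qquad \theta_{k+1}\equiv\theta_k \pmod{R_k}.$$
Thus $(\theta_k)_k$ is the required map. ∎

The next lemma shows that two heights capture almost all the entropy of $\mathbf P$, and that they can be chosen to satisfy the arithmetic hypothesis of Lemma 1.

**Lemma 2.** *Let $0\le t<h$, and let $X$ be an aperiodic system with a map to $O$. There are an integer $N\geq1$, integers $2\le p\le q$ and a section $B$ such that:*

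- *(a) every $B$-block has length $p$ or $q$;*
- *(b) $V_N$ has more than $e^{tq}$ vertices of each of the heights $p$ and $q$;*
- *(c) $(B,T_B)$ has a map to $\varprojlim\mathbb Z/R_k$, where $R_k=\deg P_{N+1}\cdots\deg P_{N+k}$.*

*Proof.* Suppose first that all $P_n$ are monomials. Then all heights at level $N$ equal $d_N$. Moreover, $|V_N|=e^{h_Nd_N}$ and $R_k=d_{N+k}/d_N$. Choose $N$ with $h_N>t$ and $d_N\ge2$. Put $p=q=d_N$, and let $B$ be the fibre over $0\in\mathbb Z/d_N$.

Now suppose that some $P_n$ is not a monomial. Let $g_n$ be the gcd of the differences of heights at level $n$. It is positive whenever $P_n$ is not a monomial. Changing one child of a vertex shows that $g_{n+1}\mid g_n$. Also $d_n\mid g_n$ and $d_n\mid d_{n+1}$.

Hence we can choose $M$ so that $h_M>t$, and $g_n=g>0$ and $d_n=d$ for all $n\ge M$. We then have
$$\gcd(|v|,g)=d\qquad(v\in V_n,\ n\ge M).\tag{1}$$

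Write $g$ as a sum of differences of heights at level $M$. This gives tuples $w,w'\in V_M^j$ whose total heights satisfy $|w'|-|w|=g$.

Let $N$ be large, and put $R=\deg P_{M+1}\cdots\deg P_N$. Using the maximal number of children and colour $1$ at levels $M+1,\dots,N$, we obtain an injection $V_M^R\to V_N$ that preserves total height.

Let $H$ be the largest height in $V_M$. The numbers $e^{-h_M|u|}$, for $u\in V_M^{R-j}$, sum to $1$, and $R-j\le|u|\le RH$. So for some $\ell\ge R-j$, at least $e^{h_M\ell}/(RH)$ of these tuples have total height $\ell$.

Appending $w$ or $w'$ gives that many vertices of $V_N$ of each of the heights
$$p=\ell+|w|,\qquad q=\ell+|w'|=p+g.$$
Since $h_M>t$ and $R\to\infty$ as $N\to\infty$, both (b) and $p\ge2$ hold for large $N$.

By (1), $\gcd(p,q)=d$. The number $R_kp$ is a height at level $N+k$, so (1) also gives $\gcd(R_kp,g)=d$. Hence $R_k$ is coprime to $g/d$. Since $O=\mathbb Z/d$, Lemma 1 gives (a) and (c). ∎

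## 4. Two embedding results

**Proposition 3.** *Let $X$ be an aperiodic system with a map to $O$. If all its measures have entropy at most $t$, where $0\leq t<h$, then $X$ embeds in $Y_{\mathbf P}$.*

*Proof.* Apply Lemma 2. Choose an integer $K>e^{tq}$, and number $K$ vertices of $V_N$ of each of the heights $p$ and $q$.

Every measure of $T_B$ is the normalized restriction of a measure $\mu$ of $T$. By Abramov's formula, its entropy is $h(\mu)/\mu(B)\le tq<\log K$. By (H2), there is a Borel function $\alpha:B\to\{1,\dots,K\}$ whose $T_B$-itineraries separate points.

Label the block starting at $x\in B$ with the $\alpha(x)$-th vertex of the appropriate height. This defines the first $N$ levels of a hierarchy, with $B_N=B$.

Let $\theta$ be the map of Lemma 2(c). Its target is an infinite odometer, which contains $\mathbb Z$ as a proper subgroup. On the invariant set $\theta^{-1}(\mathbb Z)$, add to $\theta$ a fixed element outside $\mathbb Z$. We may thus assume that $\theta$ never vanishes.

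Put $B_{N+k}=\{x\in B:\theta(x)\equiv0 \bmod R_k\}$, and give all its blocks colour $1$. This completes a $\mathbf P$-hierarchy with $\bigcap_n B_n=\varnothing$.

The path $f(x)$ determines the position of $x$ in its $B$-block and the $\alpha$-itinerary of the first point of that block. So $f$ is injective. ∎

**Proposition 4.** *If $h=\infty$, every aperiodic system $X$ with a map to $O$ embeds in $Y_{\mathbf P}$.*

*Proof.* Write $\mathbf P^N=(P_{N+1},P_{N+2},\dots)$. The positive solution of $P_{N+k}\circ\dots\circ P_{N+1}(z)=1$ is $F_N(e^{-h_{N+k}})$, which tends to $0$ as $k\to\infty$. So $h(\mathbf P^N)=\infty$ for every $N$.

Regard $X$ as a Borel subset of $\{0,1\}^{\mathbb N}$. We build a hierarchy in stages, starting with $N_0=0$. Suppose that it is defined up to level $N_j$, and that the first return map on $C_j=B_{N_j}$ has a map to $O(\mathbf P^{N_j})$.

The *name* of a $C_j$-block is the ordered list of the first $j$ digits of each of its points. There are finitely many possible names, say $K$.

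Apply Lemma 2 to $(C_j,T_{C_j})$ and $\mathbf P^{N_j}$, with $t=\log K$. We obtain $N,p,q$ and a section $C_{j+1}\subset C_j$. Each $C_{j+1}$-block consists of $p$ or $q$ blocks of $C_j$. By (b), the sequence of their names can be encoded injectively by a level-$N$ vertex of $\Gamma(\mathbf P^{N_j})$ of the corresponding height.

These vertices extend the hierarchy up to level $N_{j+1}=N_j+N$. The number $R_k$ in (c) is a height at level $k$ of $\Gamma(\mathbf P^{N_{j+1}})$. So (c) gives a map to $O(\mathbf P^{N_{j+1}})$, and the induction continues.

The $C_j$-blocks have length at least $2^j$. Hence $W=\bigcap_j C_j$ meets each orbit at most once. Off the null set $W^*=\bigcup_{i\in\mathbb Z}T^iW$, the path $f(x)$ lies in $Y_{\mathbf P}$ and determines every digit of $x$. Thus $X\setminus W^*$ embeds.

To remove the exception, carry out this construction for $X\sqcup U$ instead of $X$, where $U=O\times(\{0,1\}^{\mathbb Z})_{\rm ap}$. The set $U\setminus W^*$ carries a nonatomic measure, so it has uncountably many orbits. By Silver's theorem, it contains an uncountable Borel set meeting each orbit at most once.

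Take a Borel injection of $W\cap X$ into this set, and extend it equivariantly to $W^*\cap X$. Together with the identity on $X\setminus W^*$, it embeds all of $X$ in $(X\sqcup U)\setminus W^*$. The latter embeds in $Y_{\mathbf P}$. ∎

## 5. The measure of maximal entropy

**Proposition 5.** *Let $h<\infty$. Every measure on $Y_{\mathbf P}$ has entropy at most $h$. A measure of entropy $h$ exists if and only if $\mathbf P$ is recurrent. It is then unique and isomorphic to $O\times\mathrm{Ber}(h)$.*

*Proof.* Consider the probability vector $\pi_n(v)=e^{-h|v|}/z_n$ on $V_n$. Its mean height is $m_n$. Under $\pi_{n+1}$, the type $(k,c)$ has probability $z_n^k/z_{n+1}$. Given the type, the children are independent with law $\pi_n$.

*Upper bound.* Let $\mu$ be a measure. Let $B_n$ be the set of paths whose first $n$ edges are minimal, and put $b_n=\mu(B_n)$. Since $\bigcap_n B_n=\varnothing$ in $Y_{\mathbf P}$, we have $b_n\to0$.

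Let $H_n$ be the entropy of the factor given by the labelled tiling of level $n$. These factors increase to the whole system, so $H_n\uparrow h(\mu)$.

Under the induced measure on $B_n$, successive labels form a stationary process. By the formulas of Abramov and Kac, it has entropy $H_n/b_n$ and mean height $1/b_n$. Its entropy is at most the expectation of $-\log\pi_n(v)$, with equality exactly when the process is i.i.d. with law $\pi_n$. Therefore
$$\Delta_n:=h+b_n\log z_n-H_n\ge0,\tag{2}$$
with the same condition for equality. Since $z_n\le1$, this gives $h(\mu)\le h$.

*The sequence $\Delta_n$ is nondecreasing.* Induce the level-$(n+1)$ factor on $B_n$. The induced system has entropy $H_{n+1}/b_n$. It is generated by two processes: the level-$n$ labels, and the grouping of these labels into blocks marked by their types.

The first process has entropy $H_n/b_n$. In the second, the mean block length is $b_n/b_{n+1}$. Apply the argument above to it, using the probability vector $z_n^k/z_{n+1}$ on types. Its entropy is at most $-\log z_n+(b_{n+1}/b_n)\log z_{n+1}$. Hence
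$$H_{n+1}\le H_n-b_n\log z_n+b_{n+1}\log z_{n+1}.$$
This says that $\Delta_{n+1}\ge\Delta_n$.

*Uniqueness, and necessity of recurrence.* Suppose $h(\mu)=h$. Then $0\le\Delta_n\le h-H_n\to0$, so every $\Delta_n$ vanishes. The labels at each level are therefore i.i.d. with law $\pi_n$, which determines $\mu$. Moreover, $b_n=1/m_n$, and
$$(1-\log z_n)/m_n=b_n+h-H_n\to0 .$$

*Existence.* Let $\mathbf P$ be recurrent. Let $\mu_n$ be the stationary renewal tiling of $\mathbb Z$ with i.i.d. labels of law $\pi_n$.

Seen from a boundary of level $n+1$, the sequence of children is i.i.d. with law $\pi_n$ and is independent of the sequence of types. Passing to a typical boundary of level $n$ involves a reweighting and a shift that depend only on the types. Hence $\mu_{n+1}$ projects to $\mu_n$.

Let $\mu$ be the inverse limit of the $\mu_n$. The probability that $0$ starts a tile of level $n$ is $1/m_n$, which tends to $0$. So $\mu$ is a measure on $Y_{\mathbf P}$. Equality holds in (2), and thus $H_n=h+(\log z_n)/m_n\to h$.

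*Isomorphism type.* Suppose some $P_n$ is not a monomial. As in Lemma 2, $O=\mathbb Z/d$. For large $n$, $\mu_n$ is an irreducible finite Markov chain of period $d$, whose states are the pairs (label, position in the tile).

Consider the $d$-th power of the shift on the fibre over $0\in\mathbb Z/d$. It is an inverse limit of mixing Markov chains, so it is $\mathrm{Ber}(dh)$. Thus $\mu$ is a tower of constant height $d$ over $\mathrm{Ber}(dh)$. So is $\mathbb Z/d\times\mathrm{Ber}(h)$.

Suppose instead that $P_n=a_nz^{k_n}$ for all $n$. Then $h=\sum_n d_n^{-1}\log a_n$. The positions of all tiles are specified by a point of $O$. Given this point, all colours are independent and uniform.

The coloured tiling of level $n$, with lower colours forgotten, is a tower of height $d_n$ over $\mathrm{Ber}(\log a_n)$. It is isomorphic over $\mathbb Z/d_n$ to $\mathbb Z/d_n\times\mathrm{Ber}(d_n^{-1}\log a_n)$. Therefore
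$$\mu\cong O\times\prod_n\mathrm{Ber}(d_n^{-1}\log a_n)\cong O\times\mathrm{Ber}(h).\qquad∎$$

## 6. Proofs of Theorem A and Corollary B

The splitting by entropy and the use of the Schröder–Bernstein argument follow Hochman [H1, H2]. For the role of periods modulo null sets, compare [BB].

**Proof of Theorem A(1).** The position of a point in its level-$n$ block, taken modulo $d_n$ for every $n$, defines a map $Y_{\mathbf P}\to O$. Together with Proposition 5, this proves necessity.

For sufficiency, Proposition 4 lets us assume $h<\infty$. Choose $0=t_0<t_1<\cdots$ tending to $h$. Entropy is a Borel function of the measure, so the sets
$$X_j=\{x:t_{j-1}\le h(\mu_x)<t_j\},\qquad j\ge1,$$
are invariant and Borel. If $X$ has no measures, put $X_1=X$ instead.

In case (b), put $X_0=\varnothing$. In case (c), let $\nu$ be the exceptional measure. By Proposition 5, some invariant $\nu$-conull Borel set $X_0\subset\{x:\mu_x=\nu\}$ has an embedding $f_0$ in $Y_{\mathbf P}$. The rest of this fibre is null, and we add it to $X_1$. In both cases the sets $X_j$ partition $X$.

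Take a nontrivial mixing SFT $\Sigma$ of entropy less than $t_1$, and put $U=O\times\Sigma_{\rm ap}$. Proposition 3 gives embeddings
$$f_1:X_1\sqcup U\to Y_{\mathbf P},\qquad f_j:X_j\to Y_{\mathbf P}\quad(j\ge2).$$

The images $Z_j$ of the $f_j$ are invariant Borel sets. The entropies of their ergodic measures lie in disjoint ranges, so $Z_i\cap Z_j$ is null for $i\ne j$. Consequently the invariant Borel set
$$X'=\bigcup_{j\ne1}f_j^{-1}\Big(\bigcup_{i\ne j}Z_i\Big)$$
is null.

By (H1), $X'$ embeds in $\Sigma_{\rm ap}$. Pairing this embedding with the map to $O$ gives an embedding $\iota:X'\to U$. The map equal to $f_j$ on $X_j\setminus X'$ and to $f_1\circ\iota$ on $X'$ is an embedding of $X$. ∎

**Proof of Theorem A(2).** If the invariants agree, part 1 gives embeddings in both directions. The Schröder–Bernstein construction is Borel and equivariant, so it gives an isomorphism.

Conversely, $O(\mathbf P)\times\Sigma_{\rm ap}$ embeds in $Y_{\mathbf P}$ for every nontrivial mixing SFT $\Sigma$ of entropy less than $h$. The entropies of mixing SFTs are dense in $(0,\infty)$. So $h$ is the supremum of the entropies of measures on $Y_{\mathbf P}$, and is an isomorphism invariant. By Proposition 5, so is recurrence.

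If $Y_{\mathbf P}\cong Y_{\mathbf Q}$, then $O(\mathbf Q)$ is a factor of $O(\mathbf P)\times\Sigma$, where $\Sigma$ carries its mixing Parry measure. Hence every eigenvalue of $O(\mathbf Q)$ is an eigenvalue of $O(\mathbf P)$. By symmetry, the two odometers are isomorphic. ∎

**Proof of Corollary B.**

(1) The criterion follows from Theorem A(1). Every aperiodic system embeds in $([0,1]^{\mathbb Z})_{\rm ap}$ by itineraries, so Schröder–Bernstein gives the isomorphism.

For $UA$, every level has a vertex of height $1$, so $d_n=1$. Since $P(z)=z+z^2>z$ for all $z>0$, the inverse iterates $P^{-n}(1)$ tend to $0$. So $h=\infty$.

(2) If $P_1=z^2$, all heights at positive levels are even. Otherwise $g_1=1$, in the notation of Lemma 2, and all $d_n=1$.

To compute $h$, use the coordinate $w=1/z\ge1$. The inverse of $z^2$ becomes $\sqrt w$. The inverse of $z+z^2$ becomes an increasing function $\psi$ with $w+\frac12\le\psi(w)\le w+1$. The number $e^{h_n}$ is obtained by applying these inverses to $1$, from level $n$ down to level $1$. Thus
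$$e^h\ge(1+c_k/2)^{2^{-k}}\quad\text{for every }k.$$
Conversely, suppose $c_k\le C^{2^k}$ for all $k$, with $C\ge1$. Since $c_k+\sqrt{3C^{2^{k+1}}}\le3C^{2^k}$, downward induction gives $e^h\le3C$. This is Herschfeld's classical argument for nested radicals.

(3) Take $P_n=P=\sum_{a\in A}z^a$. Modulo $0$, a basic filtration with branching numbers in $A$ is a $\mathbf P$-hierarchy with $\bigcap_n B_n=\varnothing$. It is combinatorially definite exactly when its path map is injective modulo $0$ [VZ2, §2.3]. We may represent $T$ on a system carrying only the given measure, and apply Theorem A. It remains to compute the invariants.

If $1\in A$, then $h=\infty$ and $d_n=1$, as in (1).

If $1\notin A$, then $P^{-n}(1)$ decreases to the unique positive fixed point $z_*$ of $P$, so $e^{-h}=z_*$. We have $z_n=z_*$ and $m_n=P'(z_*)^n\ge2^n$, so $\mathbf P$ is recurrent. Put $g=\gcd(A-A)$. All heights at level $n$ are congruent to $(\min A)^n$ modulo $g$, and $g_n\mid g_1=g$. Hence $d_n=\gcd((\min A)^n,g)$.

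(4) For $A=\{2,3\}$, the computation in (3) gives $h=\log\frac{1+\sqrt5}2$, $d=1$, and recurrence. By Theorem A and Proposition 5, $Y_{\mathbf P}$ has the properties in (H3). So does the aperiodic part of the golden mean shift. ∎

## 7. Proof of Theorem C

As in [VZ2, Proposition 3], copy vertices allow us to postpone a merge. Here the level at which a merge occurs records both the group action and the points being merged.

**The structure.** Identify the paths to a vertex $v$ with $\{1,\dots,|v|\}$ by the adic order.

Let $\sigma$ and $\tau$ be charts on $\{1,\dots,a\}$ and $\{1,\dots,b\}$. An *amalgam* of them is a chart on $\{1,\dots,a+b\}$ that extends $\sigma$ on the first $a$ points and $\tau$ on the last $b$ points. There are countably many amalgams. Fix a sequence
$$\big(\rho_n(\sigma,\tau),\lambda_n(\sigma,\tau)\big)_{n\ge1}$$
in which every pair (amalgam, finite binary word) occurs infinitely often.

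Give the root the empty chart, and give each copy the chart of its original. Give a pair $(u,v)$ at level $n$ the chart $\rho_n(\sigma^u,\sigma^v)$, and call $\lambda_n(\sigma^u,\sigma^v)$ its *tag*. This is an adic $\mathbb F$-structure on $UA$.

**Part 1.** The tail relation is hyperfinite, and an embedding pulls it back to the orbit relation. This proves necessity.

Conversely, write the orbit relation as an increasing union of Borel equivalence relations $E_k$ with finite classes, where $E_0$ is equality. Regard $X$ as a Borel subset of $\{0,1\}^{\mathbb N}$.

In each $E_k$-class, order the $E_{k-1}$-classes $K_1,\dots,K_r$ by their lexicographically least points. Let $\mathcal C$ be the Borel family consisting of all singletons and all the sets $K_1\cup\dots\cup K_j$.

Each non-singleton member of $\mathcal C$ has a unique such representation with $j\ge2$. Its *children* are $K_1\cup\dots\cup K_{j-1}$ and $K_j$, in this order. Recursively, this orders the points of every member. The members containing a point $x$ form an infinite chain, each a child of the next. Their union is the orbit of $x$.

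For $C\in\mathcal C$, let $\sigma_i^C$ be the restriction of $s_i$ to $C\cap s_i^{-1}C$ if $i<|C|$, and let it be empty otherwise. Let $\lambda(C)$ list, in order, the first $|C|$ digits of each point of $C$. If $C$ has children $C'$ and $C''$, then $\sigma^C$ is an amalgam of $\sigma^{C'}$ and $\sigma^{C''}$.

Put $t(C)=0$ for singletons. Otherwise, let $t(C)$ be the least $n>\max(t(C'),t(C''))$ such that
$$\rho_n(\sigma^{C'},\sigma^{C''})=\sigma^C,\qquad\lambda_n(\sigma^{C'},\sigma^{C''})=\lambda(C).$$
Say that $C$ is *alive at level $n$* if $t(C)\le n<t(\text{parent of }C)$. For each $n$, the members alive at level $n$ partition $X$.

We assign to each of them a vertex $v_n(C)$ of level $n$. At level $0$ it is the root. If $n=t(C)>0$, it is the pair $(v_{n-1}(C'),v_{n-1}(C''))$. If $n>t(C)$, it is the copy of $v_{n-1}(C)$.

By induction, the points of $C$ correspond in order to the paths to $v_n(C)$, and $\sigma^C$ corresponds to $\sigma^{v_n(C)}$. These correspondences are consistent as $n$ grows. They define a Borel map $f$ from $X$ to the path space.

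The map $f$ sends each orbit bijectively onto a tail class. Taking $C$ with $x,s_ix\in C$ and $|C|>i$ shows that $s_if(x)=f(s_ix)$. Thus $f$ is an equivariant map into $\Omega$.

Finally, for each non-singleton $C\ni x$, the path $f(x)$ determines the tag $\lambda(C)$ and the position of $x$ in $C$. So it determines the first $|C|$ digits of $x$. Hence $f$ is injective.

**Part 2.** By [OW, CFW], the orbit relation is hyperfinite almost everywhere for each measure. It suffices to make this uniform in the measure. Such uniformity is known and goes back to M. Segal; we include a proof. If there are no measures, then $X$ is null and there is nothing to prove.

Fix a countable algebra $\mathcal A$ generating the Borel sets. Given a finite symmetric set $K\subset G$ containing $1$, and sets $A_\gamma\in\mathcal A$ for $\gamma\in K$, join $x$ to $\gamma x$ whenever $x\in A_\gamma$. Keep the finite components of this graph as classes, and split the infinite ones into singletons. This produces countably many Borel equivalence relations $Q_1,Q_2,\dots$ with finite classes.

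We claim that for every measure $\mu$, finite $L\subset G$ and $\varepsilon>0$, there is $j$ with
$$\mu\{x:Lx\not\subset[x]_{Q_j}\}<\varepsilon.\tag{3}$$
By almost everywhere hyperfiniteness, there are a Borel subrelation $Q$ with finite classes and a set $K$ as above such that $Lx\subset[x]_Q\subset Kx$ off a set of measure less than $\varepsilon/2$.

Approximate each set $\{y:\gamma y\in[y]_Q\}$, for $\gamma\in K$, by a set $A_\gamma\in\mathcal A$. If the approximations are good enough, then by invariance of $\mu$ they are all correct on $K^2x$ for $x$ outside a further set of measure less than $\varepsilon/2$. For the remaining $x$, the component of $x$ is $[x]_Q$. This proves (3).

Take finite sets $L_n\uparrow G$. Let $j_n(\mu)$ be the least $j$ satisfying (3) for $L_n$ and $2^{-n}$. It is a Borel function of $\mu$. Define
$$x\,E_n\,y\iff x\,Q_{j_m(\mu_x)}\,y\ \text{ for all }m\ge n .$$
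Since $\mu_x$ is constant on orbits, the $E_n$ are increasing Borel equivalence relations with finite classes.

By Borel–Cantelli, the invariant Borel set $\{x:\bigcup_n[x]_{E_n}=Gx\}$ is conull for every ergodic measure, and hence for every measure. Apply part 1 to this set. The image of any measure is central, because the orbits in $\Omega$ are tail classes. ∎

## 8. Specification does not give exact embeddings

A compact system has *weak specification* if, for every $\varepsilon>0$, any orbit segments separated by sufficiently long gaps can be $\varepsilon$-shadowed by one orbit. Such a system contains, off a null set, every aperiodic system whose supremum of entropies is smaller than its own entropy [Bu, CM]. The following example uses a category argument in the spirit of [GJKS].

**Proposition 6.** *There is a compact system with weak specification and positive entropy to which the $3$-adic odometer has no map.*

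*Proof.* Let $\sigma$ be the shift on $\{0,1\}^{\mathbb Z}$. On $\{0,1\}^{\mathbb Z}\times(\mathbb Z/2)^{\mathbb N}$, consider the transformation $(y,u)\mapsto(\sigma y,u+c(y))$, where
$$c_n(y)=1+\mathbf 1[y_0\dots y_{n+1}=10^n1],\qquad n\geq1 .$$

Keeping finitely many coordinates of $u$ gives an SFT. This SFT is mixing, because writing $0^n$ inside a long run of $1$'s changes only the $n$-th cocycle sum. So the system is an inverse limit of mixing SFTs. It therefore has weak specification, and it has positive entropy.

Suppose that $x\mapsto(y(x),u(x))$ is a map from the $3$-adic odometer. The set $\{x:y_0(x)=1\}$ is either meagre or comeagre in some cylinder. In the first case, $y(x)=0^{\mathbb Z}$ for generic $x$. In the second, the $1$'s in $y(x)$ have uniformly bounded gaps for generic $x$.

In either case, there is an $n$ such that $10^n1$ does not occur in $y(x)$ for generic $x$. Then $u_n(x+3^a)=u_n(x)+1$ for generic $x$ and all $a\geq0$. But the Borel function $u_n$ is generically constant on some cylinder, and that cylinder is preserved by adding a suitable $3^a$. This is a contradiction. ∎
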